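\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title{Generators and integration maps for motivic Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\paragraph{Proof}}{\qed\par\medskip}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\isom}{\cong}
\newcommand{\tensor}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
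\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\kvar}{K(\operatorname{Var}/\C)}
\newcommand{\kst}[1]{K(\operatorname{St}/#1)}
\newcommand{\RH}{\operatorname{H}}
\newcommand{\RHreg}{\operatorname{H_{reg}}}
\newcommand{\RHsc}{\operatorname{H_{sc}}}

\begin{document}

\begin{abstract}
Let $M$ be a smooth projective variety of dimension at least two with $H^2(M,\OO_M)=0$. We prove that its motivic Hall algebra is generated by line bundles and torsion sheaves. We deduce that every integration map, to any Poisson or quantum torus, vanishes in positive rank unless $M$ is a Calabi-Yau threefold. Among all smooth projective varieties, only curves and threefolds with trivial canonical bundle have an integration map which is nonzero on every simple torsion-free sheaf. Finally, if the Picard number drops in some projective deformation, we show that the semi-classical Hall algebra needs generators of unbounded rank.
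\end{abstract}
\maketitle

\section{Introduction}

An identity in a Hall algebra becomes a formula for counting invariants once one applies an integration map, that is, a homomorphism to a quantum or Poisson torus. Two sources of such maps are known. Reineke \cite{rei} and Joyce \cite{Jo2} constructed them for categories of homological dimension one. For Calabi-Yau threefolds they come from the work of Joyce \cite{Jo2}, Kontsevich and Soibelman \cite{KS} and Joyce and Song \cite{JS}, and Bridgeland \cite{Br} put them in the form of a homomorphism of Poisson algebras. Both cases are surveyed in \cite{Br2}.

For other varieties the usual proofs fail, since the higher Ext groups cannot be controlled. This does not settle the question of existence. An integration map may involve a weight as subtle as the Behrend function, and its target need not be defined by the Euler form. One could hope that a suitable weight would extend the method to Fano threefolds, or to Calabi-Yau varieties of higher odd dimension.

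We show here that no such weight exists. If $M$ is a smooth projective variety with $H^2(M,\OO_M)=0$, and $M$ is neither a curve nor a Calabi-Yau threefold, then every integration map vanishes identically in positive rank (Theorem \ref{class}). For arbitrary $M$ we prove the corresponding classification for maps which are nonzero on simple torsion-free sheaves (Theorem \ref{general}). Nothing is assumed about the skew form on the torus, and the map need not be given by a constructible function.

Behind the first of these results is a structure theorem. The Hall algebra of a curve over a finite field needs generators of higher rank, namely the cusp forms \cite{Ka,KSV}. In dimension at least two, when $H^2(M,\OO_M)=0$, we find that line bundles and torsion sheaves generate everything (Theorem \ref{gen}). The hypothesis on $H^2$ cannot be dropped. Whenever a divisor class on $M$ fails to stay algebraic in some projective deformation, we construct analogues of cusp forms of arbitrarily large rank, by specializing from modules over Azumaya algebras on the nearby varieties (Theorem \ref{cusp}).

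The idea of lowering the rank by taking the cokernel of a Joyce-Song pair $\OO_M(-m)\to E$ is due to Feyzbakhsh and Thomas \cite{FT}. They combine it with wall-crossing to relate the invariants of semistable sheaves of different ranks; see \cite{KM,Rek} for recent extensions. We apply it to arbitrary families, with no stability condition. The proof of Theorem \ref{cusp} borrows the local $\C^*$-action used in \cite{JS} to prove the Behrend function identities. Its main step is a version for Euler characteristics of the compatibility of nearby cycles with hyperbolic localization \cite{Ri}.

Our results are incomplete when $H^2(M,\OO_M)\neq 0$. We do not classify the integration maps which vanish on some simple torsion-free sheaves, and we do not decide the question of generation when the Picard number cannot drop. Also, the classification concerns homomorphisms defined on the whole Hall algebra. It does not obstruct formulae which involve only certain products of semistable sheaves, nor wall-crossing for virtual classes as in \cite{Jo3}.

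\section{Motivic Hall algebra}

Throughout, $M$ is a connected smooth complex projective variety of dimension $n\geq 1$, with canonical bundle $K_M$ and a fixed ample line bundle $\OO_M(1)$. We put $\A=\Coh(M)$ and write $\hom(E,F)$ for the dimension of $\Hom(E,F)$. A Calabi-Yau threefold is required to satisfy $K_M\isom\OO_M$ and $H^1(M,\OO_M)=0$.

This section recalls what we need from \cite{Br}. Some of the results quoted are stated there for Calabi-Yau threefolds, but their proofs apply to any $M$.

\subsection{Families of sheaves}

Let $\M$ be the stack of objects of $\A$. The Hall algebra $\RH(\A)=\kst{\M}$ is an algebra over $\kst{\C}$, a ring in which $\LL=[\mathbb A^1]$ and all $\LL^i-1$ with $i\geq1$ are invertible. It is graded by the monoid $\Gamma$ of classes of sheaves in the numerical Grothendieck group $N(M)$, and hence also by rank.

By a family we mean a flat family $E=(E_x)_{x\in X}$ of sheaves on $M$, of a fixed class in $\Gamma$, parameterised by a variety $X$. It defines an element
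\[[E]=[X\to\M]\in\RH(\A).\]
A single sheaf is a family over a point. These elements span $\RH(\A)$ over $\kst{\C}$. Indeed, by \cite[Prop.~3.5]{Br} it is enough to consider quotient stacks $Y/\GL_d\to\M$, and then
\[[Y\to\M]=[\GL_d]\cdot[Y/\GL_d\to\M].\]

\begin{lemma}
\label{pointwise}
Two families $E$ and $F$ over $X$ with $E_x\isom F_x$ for all $x\in X(\C)$ define the same element of $\RH(\A)$.
\end{lemma}

\begin{pf}
Over a non-empty open subset of $X$ the spaces $\Hom(E_x,F_x)$ form a vector bundle, in which the isomorphisms are an open subset meeting each fibre. A local section shows that $E\isom F$ over a smaller non-empty open subset. Now use Noetherian induction.
\end{pf}

\subsection{The product}

Take families $E$ and $F$ over $X$ and $Y$. Stratify $X\times Y$ by subvarieties $S$ over which the Hom and Ext groups between $E$ and $F$ form vector bundles. Then by \cite[Prop.~6.2 and Section 7.1]{Br}
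\begin{equation}
\label{product}
[E]*[F]=\sum_S\LL^{-\hom(F,E)}\Big([E\oplus F]_S+(\LL-1)\,[\PP\Ext^1(F,E)]_S\Big).
\end{equation}
Here the first term is the family of direct sums over $S$. The second is the family of non-split extensions of $F$ by $E$, parameterised by a projective bundle over $S$.

The $\kvar[\LL^{-1}]$-span of the families is therefore a subalgebra $\RHreg(\A)$, and it is closed under the bracket
\[\{a,b\}=\frac{a*b-b*a}{\LL-1}.\]
The semi-classical Hall algebra $\RHsc(\A)=\RHreg(\A)/(\LL-1)$ is a commutative Poisson algebra. In it we have $[E]\cdot[F]=[E\oplus F]$ and
\begin{multline}
\label{bracket}
\{[E],[F]\}=\sum_S\Big(\big(\hom(E,F)-\hom(F,E)\big)[E\oplus F]_S\\
+[\PP\Ext^1(F,E)]_S-[\PP\Ext^1(E,F)]_S\Big).
\end{multline}
For any locally constructible function $\lambda\colon\M\to\Z$, the weighted Euler characteristic gives a well-defined additive map
\begin{equation}
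\label{weight}
\chi_\lambda\colon\RHsc(\A)\lra\Z,\qquad [X\xrightarrow{f}\M]\longmapsto\chi(X,f^*\lambda);
\end{equation}
see \cite[Section 7.2]{Br}.

The following special case of \eqref{product} will be used many times.

\begin{lemma}
\label{basic}
Let $A$ be a sheaf and $B$ a family with $\Ext^1(A,B_x)=0$ for all $x$. Suppose that
\[e=\hom(B_x,A),\qquad d=\hom(A,B_x)-\hom(B_x,A)\]
are independent of $x$.
\begin{itemize}
\item[(a)] If $\Ext^1(B_x,A)=0$ for all $x$, then $[A]*[B]=\LL^d\,[B]*[A]$.
\item[(b)] If $\Ext^1(B_x,A)\isom\C$ for all $x$, and $G$ is a family such that $G_x$ is the non-split extension of $B_x$ by $A$, then
\[[A]*[B]-\LL^d\,[B]*[A]=\LL^{-e}(\LL-1)\,[G].\]
\end{itemize}
\end{lemma}

\begin{pf}
By \eqref{product} we have $\LL^d[B]*[A]=\LL^{-e}[A\oplus B]$. Subtract this from the expression \eqref{product} for $[A]*[B]$, and in case (b) apply Lemma \ref{pointwise}.
\end{pf}

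\section{Generators and integration maps}

Here we state our results. The proofs occupy Sections \ref{proofs} and \ref{cuspidal}.

\subsection{Generators}

\begin{thm}
\label{gen}
Suppose that $n\geq 2$ and $H^2(M,\OO_M)=0$, and fix an integer $m_0$. Then $\RH(\A)$ is generated as a $\kst{\C}$-algebra by the families of torsion sheaves and the elements
\[[\OO_M(-m)],\qquad m\geq m_0.\]
The same elements generate $\RHsc(\A)$ as a Poisson algebra.
\end{thm}

In the presence of holomorphic two-forms the situation can be quite different.

\begin{thm}
\label{cusp}
Suppose that $M$ is a fibre of a smooth projective morphism $\X\to T$ to a connected smooth curve, and that the geometric generic fibre has smaller Picard number than $M$. Then for infinitely many $r$ there is an element of $\RHsc(\A)$ of rank $r$ which does not lie in the Poisson subalgebra generated by the elements of smaller rank.
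\end{thm}

This applies to any K3 surface, abelian variety, or smooth surface of degree at least four in $\PP^3$, provided that its Picard number is greater than one.

\subsection{Integration maps}

By a torus over a field $k$ we mean an associative unital $\Gamma$-graded $k$-algebra
\[R=\bigoplus_{\alpha\in\Gamma}k\cdot x^\alpha\]
in which every product $x^\alpha x^\beta$ is nonzero. A Poisson torus is a commutative torus over a field of characteristic zero, equipped with a $k$-bilinear Poisson bracket which respects the grading.

\begin{defn}
A quantum integration map is a graded ring homomorphism from $\RH(\A)$ to a torus. A semi-classical integration map is a graded homomorphism of Poisson rings from $\RHsc(\A)$ to a Poisson torus. An integration map is a map of either kind.
\end{defn}

\begin{thm}
\label{class}
Suppose that $H^2(M,\OO_M)=0$. Then there is an integration map which is nonzero on some element of positive rank precisely if $M$ is a curve or a Calabi-Yau threefold.
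\end{thm}

The hypothesis holds for all Fano varieties, and for all smooth complete intersections of dimension at least three in projective space. It also holds for Calabi-Yau varieties with holonomy $\operatorname{SU}(n)$ when $n\geq3$.

To see what the theorem says about weights, take a bimultiplicative symmetric sign $\epsilon$ and a skew form $\langle-,-\rangle$ on $N(M)$. The analogues of the Joyce-Song identities for a locally constructible function $\lambda$ are
\[\lambda(E\oplus F)=\epsilon(E,F)\,\lambda(E)\,\lambda(F)\]
and
\begin{multline*}
\chi(\PP\Ext^1(F,E),\lambda)-\chi(\PP\Ext^1(E,F),\lambda)\\
=\big(\langle E,F\rangle-\hom(E,F)+\hom(F,E)\big)\,\lambda(E\oplus F).
\end{multline*}
By \eqref{bracket} and \eqref{weight} any solution defines a semi-classical integration map. Thus if $M$ is as in Theorem \ref{class}, but is not a curve or a Calabi-Yau threefold, every solution vanishes on all sheaves of positive rank.

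Recall that a sheaf is simple if its endomorphism algebra is $\C$.

\begin{thm}
\label{general}
Let $M$ be arbitrary. There is an integration map which is nonzero on every simple torsion-free sheaf precisely if $M$ is a curve, or a threefold with $K_M\isom\OO_M$.
\end{thm}

The proofs also constrain the integration maps which do exist.

\begin{cor}
\label{rigid}
Let $M$ be a Calabi-Yau threefold, and let $I$ be a semi-classical integration map which is nonzero in positive rank. Then the bracket on its target is
\[\{x^\alpha,x^\beta\}=\chi(\alpha,\beta)\,x^\alpha x^\beta,\]
and $I$ is determined by $I[\OO_M]$ together with its restriction to rank zero.
\end{cor}

\section{Negative line bundles}

In this section we assume that $n\geq 2$, and construct the exact sequences to which Lemma \ref{basic} will be applied.

\begin{defn}
A line bundle $L$ lies below a sheaf $E$ if $E\tensor L^{-1}$ is globally generated and
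\[\Ext^i(L,E)=0=\Ext^{n-i}(E,L)\quad\text{for all }i>0.\]
\end{defn}

In particular $\Hom(E,L)$ and $\Ext^1(E,L)$ both vanish. Given a family and a line bundle $N$, Serre vanishing and Serre duality show that $N(-m)$ lies below every member of the family once $m\gg0$.

\subsection{Cokernels}

Put $q=\dim H^1(M,\OO_M)$.

\begin{prop}
\label{coker}
Suppose that $H^2(M,\OO_M)=0$. Let $V$ be a family of positive rank over $X$, and let $L$ be a line bundle lying below each $V_x$. After replacing $X$ by the disjoint union of the strata of a stratification, there is a family $Q$ with non-split exact sequences
\begin{equation}
\label{pair}
0\lra L\lra V_x\lra Q_x\lra 0.
\end{equation}
The triple $(A,B,G)=(L,Q,V)$ satisfies the hypotheses of Lemma \ref{basic}(b), with $e=0$ and $d=\chi(L,V)-1+q$. Thus
\begin{equation}
\label{key}
(\LL-1)\,[V]=[L]*[Q]-\LL^d\,[Q]*[L].
\end{equation}
\end{prop}

\begin{pf}
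Over the generic point of a component of $X$, the sheaf $V\tensor L^{-1}$ is globally generated of positive rank, so it has a section which is not torsion. This section spreads out to give injective maps $L\to V_x$ for all $x$ in a non-empty open subset, and their cokernels form a flat family. Noetherian induction gives \eqref{pair}. The sequence does not split, since $\Hom(V_x,L)=0$.

Apply $\Hom(-,L)$ to \eqref{pair}. Since $\Hom(V_x,L)=\Ext^1(V_x,L)=0$, we get
\[\Hom(Q_x,L)=0,\qquad \Ext^1(Q_x,L)\isom\Hom(L,L)=\C.\]
Applying $\Hom(L,-)$ gives an exact sequence
\[0\lra\C\lra\Hom(L,V_x)\lra\Hom(L,Q_x)\lra H^1(M,\OO_M)\lra0,\]
which computes $d$, together with an isomorphism
\[\Ext^1(L,Q_x)\isom H^2(M,\OO_M)=0.\]
\end{pf}

\subsection{Kernels}

If $L$ lies below a sheaf $E$, evaluation gives an exact sequence
\begin{equation}
\label{syz}
0\lra E'\lra P\lra E\lra0,\qquad P=\Hom(L,E)\tensor L.
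\end{equation}
We call $E'$ the syzygy of $E$ with respect to $L$.

\begin{lemma}
\label{kernel}
Suppose that $E$ is simple.
\begin{itemize}
\item[(a)] The sheaf $E'$ is simple and torsion-free. The space $\Ext^1(E,E')$ is one-dimensional, and is spanned by the class of \eqref{syz}.
\item[(b)] If $\Ext^2(E,E)=0$ then $\Ext^1(E',E)=0$.
\item[(c)] If in addition $n\geq4$ and $H^2(M,\OO_M)=0$, then $\Ext^2(E',E')=0$.
\end{itemize}
\end{lemma}

\begin{pf}
We have $\Hom(E,P)=\Ext^1(E,P)=0$. Hence the boundary map $\Hom(E,E)\to\Ext^1(E,E')$ is an isomorphism, and in particular $E'\neq0$. The same vanishing shows that an endomorphism of $E'$ extends to an endomorphism $\phi$ of $P$. This induces a scalar $c$ on $E$, so $\phi-c$ maps $P$ into $E'$. But $\Hom(L,E')=0$ by construction, so $\phi=c$. This proves (a).

Part (b) follows from the exact sequence
\[0=\Ext^1(P,E)\lra\Ext^1(E',E)\lra\Ext^2(E,E).\]
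For (c) use the exact sequences
\[\Ext^2(P,P)\lra\Ext^2(E',P)\lra\Ext^3(E,P),\]
\[\Ext^1(E',E)\lra\Ext^2(E',E')\lra\Ext^2(E',P).\]
The outer terms of the first vanish by the assumptions in (c). Together with (b), this shows that the outer terms of the second vanish too.
\end{pf}

\section{Proofs of Theorems \ref{gen}, \ref{class} and \ref{general}}
\label{proofs}

\subsection{Proof of Theorem \ref{gen}}

Let $V$ be a family of rank $r>0$. Apply Proposition \ref{coker} with $L=\OO_M(-m)$, where $m\geq m_0$ is large. Equation \eqref{key} can be rewritten as
\[[V]=\{[L],[Q]\}-\frac{\LL^d-1}{\LL-1}\,[Q]*[L].\]
This is an identity in $\RHreg(\A)$, and in $\RHsc(\A)$ the fraction becomes the integer $d$. Since $Q$ has rank $r-1$, both statements follow by induction on $r$. \qed

\begin{remark}
The same argument works for a geometrically connected smooth projective variety over a finite field, under the same hypotheses. The Ringel-Hall algebra of its coherent sheaves is generated by line bundles and torsion sheaves.
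\end{remark}

\subsection{Existence}
\label{exist}

We recall why the maps in Theorems \ref{class} and \ref{general} exist \cite{Jo2,Br}. Consider the integer
\[\hom(E,F)-\dim\Ext^1(E,F)+\dim\Ext^1(F,E)-\hom(F,E).\]
On a curve it equals $\chi(E,F)-\chi(F,E)$. On a threefold with trivial canonical bundle it equals $\chi(E,F)$, by Serre duality. In either case it is a skew form on $N(M)$, and so makes the monoid algebra $\QQ[\Gamma]$ into a Poisson torus. By \eqref{bracket}, sending a family of class $\alpha$ over $X$ to $\chi(X)\,x^\alpha$ defines a semi-classical integration map. It is nonzero on every sheaf.

\subsection{Visible sheaves}

For the rest of Section \ref{proofs} we assume that $n\geq2$ and fix an integration map $I$. A family $E$ will be called visible if $I[E]\neq0$.

The two kinds of integration map can be treated together. In the semi-classical case let $W$ be the additive group of $k$, and define $\langle\alpha,\beta\rangle\in W$ by
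\[\{x^\alpha,x^\beta\}=\langle\alpha,\beta\rangle\,x^\alpha x^\beta.\]
In the quantum case let $W=k^*$, and let $\langle\alpha,\beta\rangle$ be the scalar $\rho$ for which $x^\alpha x^\beta=\rho\,x^\beta x^\alpha$. We write the group $W$ additively in both cases. By the Leibniz rule, or by associativity, the pairing is biadditive. It therefore extends to an alternating form
\[\langle-,-\rangle\colon N(M)\times N(M)\lra W.\]

We regard $\Z$ as a subgroup of $W$. In the quantum case the embedding is $d\mapsto t^d$, where $t=I(\LL)$. It is injective because $\LL$ and the $\LL^i-1$ are units in $\RH(\A)$.

\begin{lemma}
\label{test}
In case (a) of Lemma \ref{basic}, if $A$ and $B$ are visible then $\langle A,B\rangle=d$. In case (b), the family $G$ is visible precisely if $A$ and $B$ are visible and $\langle A,B\rangle\neq d$.
\end{lemma}

\begin{pf}
Put $[G]=0$ in case (a). For a quantum integration map Lemma \ref{basic} gives
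\[t^{-e}(t-1)\,I[G]=(\rho-t^d)\,I[B]\,I[A],\]
where $\rho$ is the commutation factor of the classes of $A$ and $B$. In the semi-classical case we divide the identity of Lemma \ref{basic} by $\LL-1$ before passing to $\RHsc(\A)$, and get
\begin{equation}
\label{scid}
I[G]=\big(\langle A,B\rangle-d\big)\,I[A]\,I[B].
\end{equation}
The result follows because a product of nonzero homogeneous elements of a torus is nonzero.
\end{pf}

In particular, if $L$ lies below a sheaf $E$ and both are visible, then
\begin{equation}
\label{below}
\langle L,E\rangle=\hom(L,E)=\chi(L,E).
\end{equation}

\begin{lemma}
\label{lines}
Suppose that for each line bundle $N$ the sheaf $N(-m)$ is visible for all $m\gg0$.
\begin{itemize}
\item[(a)] If $N$ is a line bundle, and $E$ is either a visible sheaf or a line bundle, then $\langle N,E\rangle=\chi(N,E)$.
\item[(b)] The dimension $n$ is odd, $K_M$ is numerically trivial, and $\chi(\OO_M)=0$.
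\end{itemize}
\end{lemma}

\begin{pf}
In the Grothendieck ring of coherent sheaves one has $(1-[\OO_M(-1)])^{n+1}=0$. Hence for any $m_0$ the class of $N$ is an integral combination of the classes of the $N(-m)$ with $m\geq m_0$. Part (a) for visible $E$ now follows from \eqref{below}. Applying the same observation to the second argument gives it for line bundles.

Since $\langle-,-\rangle$ is skew, (a) implies that $\chi(N^{-1})=-\chi(N)$ for every line bundle $N$. The polynomial
\[\chi(N^{\tensor j})=\frac{N^n}{n!}\,j^n-\frac{K_M\cdot N^{n-1}}{2(n-1)!}\,j^{n-1}+\dots+\chi(\OO_M)\]
is therefore odd in $j$. Taking $N$ ample shows that $n$ is odd. It follows that $\chi(\OO_M)=0$ and that $K_M\cdot N^{n-1}=0$ for all $N$. Letting $N$ run through the combinations of $K_M$ and an ample class $H$, we find that
\[K_M\cdot H^{n-1}=K_M^2\cdot H^{n-2}=0.\]
By the Hodge index theorem $K_M$ is numerically trivial.
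\end{pf}

The next lemma excludes the higher dimensions. Choose a line bundle $E_0$ such that $\OO_M$ lies below $E_0$. For $i=0,1$ in turn, choose a line bundle $L_i$ lying below both $E_i$ and $\OO_M$, and form the syzygy
\begin{equation}
\label{two}
0\lra E_{i+1}\lra P_i\lra E_i\lra0.
\end{equation}

\begin{lemma}
\label{four}
If $n\geq4$, the sheaves $\OO_M$, $L_0$, $L_1$, $E_0$ and $E_2$ cannot all be visible.
\end{lemma}

\begin{pf}
Since $H^0(P_i)=H^1(P_i)=0$ and $E_{i+1}\subset P_i$, we have
\[H^0(E_2)=0,\qquad H^1(E_2)\isom H^0(E_1)=0.\]
Also $\Ext^j(E_0,\OO_M)=0$ for $j\leq3$, and $\Ext^j(P_i,\OO_M)=0$ for $j>0$. Applying $\Hom(-,\OO_M)$ to \eqref{two} with $i=0$ gives
\[\hom(E_1,\OO_M)=\hom(P_0,\OO_M),\qquad \Ext^1(E_1,\OO_M)=\Ext^2(E_1,\OO_M)=0.\]
The sequence with $i=1$ then gives
\[\hom(E_2,\OO_M)=\hom(P_1,\OO_M)-\hom(P_0,\OO_M),\qquad\Ext^1(E_2,\OO_M)=0.\]

Suppose that all five sheaves are visible. By Lemma \ref{test} and \eqref{below},
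\[\langle E_2,\OO_M\rangle=\hom(E_2,\OO_M)=\langle P_1,\OO_M\rangle-\langle P_0,\OO_M\rangle.\]
In $N(M)$ we have $E_2=P_1-P_0+E_0$, so $\langle E_0,\OO_M\rangle=0$. But \eqref{below} gives $\langle\OO_M,E_0\rangle=\dim H^0(E_0)>0$, a contradiction.
\end{pf}

\subsection{Proof of Theorem \ref{class}}
\label{mainproof}

One implication was proved in Section \ref{exist}. For the other, suppose that $H^2(M,\OO_M)=0$ and that $I$ is nonzero in positive rank. Then there is a visible family $V$ of positive rank. By Proposition \ref{coker} and Lemma \ref{test}, every line bundle lying below all the $V_x$ is visible. Thus Lemma \ref{lines} applies.

We claim that $q=0$. Apply Proposition \ref{coker} again, now taking $V$ to be a single visible line bundle. By Lemma \ref{test},
\[\langle L,Q\rangle\neq\chi(L,V)-1+q.\]
On the other hand $\langle L,Q\rangle=\langle L,V\rangle=\chi(L,V)$, so $q\neq1$. Since $K_M$ is numerically trivial, $M$ has a Ricci-flat K\"ahler metric, and all holomorphic forms are parallel for it \cite{Be}. Two linearly independent holomorphic one-forms would therefore have nonzero wedge product, which is impossible because $H^2(M,\OO_M)=0$. This proves the claim.

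Next we show that every simple sheaf $E$ with $\Ext^2(E,E)=0$ is visible. Take a visible line bundle $L$ lying below $E$. Since $\Ext^1(L,L)=0$, the $a$th power of $[L]$ equals $[L^{\oplus a}]$ up to a power of $\LL$. Hence the sheaf $P$ in \eqref{syz} is visible. By Lemma \ref{kernel}(a) and (b), the triple $(A,B,G)=(E',E,P)$ satisfies the hypotheses of Lemma \ref{basic}(b). So $E$ is visible by Lemma \ref{test}.

In particular all line bundles are visible. If $n\geq4$, two applications of Lemma \ref{kernel} show that the sheaf $E_2$ of \eqref{two} is simple with $\Ext^2(E_2,E_2)=0$. It is then visible too, contradicting Lemma \ref{four}.

Since $n$ is odd we conclude that $n=3$. Now $\chi(\OO_M)=0$ and $H^1(\OO_M)=H^2(\OO_M)=0$, so $K_M$ has a nonzero section. Being numerically trivial, it is trivial. \qed

\subsection{Proof of Corollary \ref{rigid}}

On a threefold the Hodge index theorem shows that products of divisors span the rational one-cycles modulo numerical equivalence. So line bundles span $N(M)\tensor\QQ$, and the first statement follows from Lemma \ref{lines}(a).

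In the situation of Proposition \ref{coker} we now have $\langle L,Q\rangle-d=1$, and \eqref{scid} reads
\[I[V]=I[L]\cdot I[Q].\]
We saw in Section \ref{mainproof} that $I[\OO_M]\neq0$. Taking $V=\OO_M$ therefore determines $I[\OO_M(-m)]$ for $m\gg0$ in terms of $I[\OO_M]$ and the value of $I$ on a torsion sheaf. The result follows from Theorem \ref{gen}. \qed

\subsection{Proof of Theorem \ref{general}}

Again one implication is in Section \ref{exist}. Suppose that every simple torsion-free sheaf is visible. Lemmas \ref{kernel}(a), \ref{lines} and \ref{four} show that $n=3$ and that $K_M$ is numerically trivial. In particular the Euler form is skew-symmetric. We assume that $K_M$ is not trivial, so that $H^0(K_M)=0$, and derive a contradiction.

Let $N$ be very ample. By Kodaira vanishing and Riemann-Roch, $N$ and $N\tensor K_M$ have no higher cohomology, and their spaces of sections have the same dimension $s$. Let $\sigma$ be a section of $N$ cutting out a smooth connected surface $D$. Let $Z\subset D$ consist of $s$ general points, and put
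\[E=N\tensor\mathcal I_Z.\]
The sections of $N$ restrict to a space of dimension $s-1$ on $D$. Those of $N\tensor K_M$ restrict injectively, because $H^0(K_M)=0$. Since $D$ is irreducible and the points are general, it follows that
\begin{equation}
\label{coh}
H^0(E)=\C\cdot\sigma,\qquad H^0(E\tensor K_M)=H^1(E\tensor K_M)=0.
\end{equation}

The cokernel $Q$ of $\sigma\colon\OO_M\to E$ is a torsion-free sheaf of rank one on $D$, and so is simple. Take $L=\OO_M(-m)$ lying below $Q$ and $\OO_M$, with $m$ so large that $P=\Hom(L,Q)\tensor L$ has rank at least four. The syzygy $G=\ker(P\to Q)$ is simple and torsion-free by Lemma \ref{kernel}(a), and hence visible.

The map $P\to Q$ lifts to $E$, because $\Ext^1(P,\OO_M)=0$. A lift can be changed by $\sigma$ times any section of the globally generated bundle $P^\vee$. We check on fibres that a general lift is surjective.
\begin{itemize}
\item At a point of $D\setminus Z$ the fibres of $E$ and $Q$ agree, so every lift is surjective there.
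\item At each of the finitely many points of $Z$, the fibre of $E$ is an extension of the two-dimensional fibre of $Q$ by the line spanned by $\sigma$. A general lift is surjective there since $P$ has rank greater than two.
\item Away from $D$ the section $\sigma$ trivializes $E$. A general lift is then a nowhere vanishing section of $P^\vee$, since $P$ has rank greater than three.
\end{itemize}

Let $A$ be the kernel of a surjective lift. There are exact sequences
\[0\lra A\lra P\lra E\lra0,\qquad 0\lra A\lra G\lra\OO_M\lra0,\]
and the second does not split because $H^0(G)=0$. The first sequence and \eqref{coh} give $H^0(A)=0$ and $H^1(A)\isom\C$, and also
\[\Ext^j(A,\OO_M)\isom\Ext^{j+1}(E,\OO_M)\isom H^{2-j}(E\tensor K_M)^*=0\quad\text{for }j\geq1.\]
Thus $(A,\OO_M,G)$ satisfies the hypotheses of Lemma \ref{basic}(b), with $d=\chi(A,\OO_M)$. As $G$ is visible, Lemma \ref{test} shows that $A$ is visible and that $\langle A,\OO_M\rangle\neq d$. But Lemma \ref{lines}(a) gives
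\[\langle A,\OO_M\rangle=-\chi(\OO_M,A)=\chi(A,\OO_M)=d.\]
This contradiction completes the proof. \qed

\section{Cuspidal functions}
\label{cuspidal}

In this section we prove Theorem \ref{cusp}, by constructing weights which annihilate everything generated in lower rank.

\subsection{A criterion}

\begin{defn}
\label{defcusp}
A locally constructible function $\lambda\colon\M\to\Z$ is cuspidal in rank $r$ if
\[\lambda(E\oplus F)=0,\qquad\chi(\PP\Ext^1(F,E),\lambda)=\chi(\PP\Ext^1(E,F),\lambda)\]
whenever $E$ and $F$ have positive ranks with sum $r$.
\end{defn}

\begin{lemma}
\label{crit}
Suppose that $\lambda$ is cuspidal in rank $r>0$, and that $\lambda(V)\neq0$ for a sheaf $V$ of rank $r$. Then $[V]$ does not lie in the Poisson subalgebra of $\RHsc(\A)$ generated by the elements of rank less than $r$.
\end{lemma}

\begin{pf}
Let $J$ be the span of the elements $ab$ and $\{a,b\}$, where $a$ and $b$ have positive ranks with sum $r$. If $c$ has rank zero then $\{c,J\}\subset J$, by the Leibniz and Jacobi identities. Also $cJ\subset J$, since
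\[c\{a,b\}=\{ca,b\}-a\{c,b\}.\]
Hence the sum of $J$ and all the graded pieces of rank different from $r$ is a Poisson subalgebra. Integrating \eqref{bracket} fibre by fibre shows that $\chi_\lambda$ vanishes on $J$, whereas $\chi_\lambda[V]\neq0$.
\end{pf}

\subsection{Specialization}

Let $T$ be a smooth curve with a point $0$, and let $f\colon U\to T$ be a morphism of finite type. Given a constructible function $\phi$ on $U$, Verdier \cite{Ve} defines a constructible function $\psi(\phi)$ on $U_0=f^{-1}(0)$. Its value at $u$ is the Euler characteristic, weighted by $\phi$, of the Milnor fibre of $f$ at $u$. By the Milnor fibre we mean the intersection of a small closed ball about $u$ with a nearby fibre of $f$.

The function $\psi(\phi)$ depends only on the restriction of $\phi$ to $U\setminus U_0$. The operation $\psi$ is induced by the nearby cycles functor, and so commutes with proper pushforward and smooth pullback over $T$. By the last property, $\psi(1)$ is also defined when $U$ is an algebraic stack locally of finite type over $T$.

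\subsection{Azumaya algebras}

Take $\X\to T$ as in Theorem \ref{cusp}, with $T$ affine and $M=\X_0$. Write $\X_{\bar\eta}$ for the geometric generic fibre, and let $\Lambda\subset H^2(M,\Z)$ be the specialization of its N\'eron-Severi group. By assumption there is a divisor class $\xi$ on $M$ of infinite order in $H^2(M,\Z)/\Lambda$. For all sufficiently large primes $p$ we then have
\begin{equation}
\label{notin}
\xi\notin\Lambda+p\,H^2(M,\Z).
\end{equation}
Fix such a prime. After replacing $T$ by a connected affine \'etale neighbourhood of $0$, proper base change allows us to extend the reduction of $\xi$ to a class in $H^2(\X,\mu_p)$. Consider the associated Brauer class. By the Kummer sequence it vanishes on $M$. By \eqref{notin} and smooth proper base change it has order $p$ on $\X_{\bar\eta}$.

A theorem of Gabber \cite[Theorem 4.2.1]{CS} states that every torsion Brauer class on a quasi-projective variety comes from an Azumaya algebra. Choose such an algebra $\B$ on $\X$. By the rank of a $\B$-module we mean its rank as a sheaf, divided by the degree of $\B$. Morita equivalence identifies the coherent $\B$-modules on $M$ with the objects of $\A$, and it preserves ranks.

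Let $r$ be the index of $\B$ over the function field of $\X_{\bar\eta}$. The Brauer group of a smooth variety injects into that of its function field, so $p$ divides $r$. Every coherent $\B$-module on $\X_{\bar\eta}$ has rank divisible by $r$, and there is one of rank exactly $r$.

Let $\M_\B\to T$ be the stack of coherent $\B$-modules on the fibres of $\X\to T$. Its fibre over $0$ is $\M$. It is covered by open substacks $U/\GL(C)$ of the following kind. Here $C$ is a vector space, and $U$ parameterises those quotient modules
\begin{equation}
\label{quot}
C\tensor\B(-m)\lra G
\end{equation}
on the fibres, with a fixed Hilbert polynomial, for which $G(m)$ has no higher cohomology and $C\to H^0(G(m))$ is an isomorphism. Thus $U$ is locally closed in a relative Quot scheme. We define
\[\lambda=\psi(1_{\M_\B})\colon\M\lra\Z.\]

\begin{lemma}
\label{nonzero}
There is a sheaf $V$ of rank $r$ on $M$ with $\lambda(V)>0$.
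\end{lemma}

\begin{pf}
A $\B$-module of rank $r$ on $\X_{\bar\eta}$ is defined over the function field of a smooth finite cover of $T$, and extends to a flat family over that cover. So there is a chart $U$ parameterising modules of rank $r$ for which the union $U'$ of the components dominating $T$ meets $U_0$. Give $U'$ its reduced structure. The other components do not affect $\psi(1)$.

Let $Z$ be an irreducible component of $U'_0$. Every component of $U'$ containing $Z$ has dimension $\dim Z+1$. Hence, near a general point $z$ of $Z$, the variety $U'$ is smooth away from $Z$. At the finitely many points above $z$ the normalization of $U'$ is smooth, and its map to $T$ is a positive power of a local coordinate. By proper pushforward, $\psi(1)(z)$ is the sum of these exponents.
\end{pf}

\begin{prop}
\label{iscusp}
The function $\lambda$ is cuspidal in rank $r$.
\end{prop}

\begin{pf}
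Take $E$ and $F$ as in Definition \ref{defcusp}, and regard them as $\B$-modules on $M$. For $m\gg0$ put
\[C_E=H^0(E(m)),\qquad C_F=H^0(F(m)),\qquad C=C_E\oplus C_F.\]
Let $u\in U$ be the point of the corresponding chart defined by $E\oplus F$. We let $\C^*$ act on $C_E$ with weight one and on $C_F$ trivially. This gives an action on $U$ over $T$, whose fixed points are the direct sums of a quotient of $C_E\tensor\B(-m)$ and a quotient of $C_F\tensor\B(-m)$.

The action is free away from the fixed points. Indeed, if an element $z\neq1$ preserves the kernel of \eqref{quot}, then so do the projections onto the two eigenspaces of $z$.

The ranks of the two summands are locally constant on the fixed locus. Remove from $U$ the components of this locus on which they differ from the ranks of $E$ and $F$. Since the rank of $E$ is not divisible by $r$, what remains of the fixed locus lies over finitely many points of $T$. Remove the fibres over those points other than $0$. The action is linearized by the Pl\"ucker embedding, so we may shrink further to an invariant affine neighbourhood of $u$. We can thus assume that $U$ is affine and that all its fixed points lie in $U_0$.

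Embed $U$ equivariantly in a representation of $\C^*$, with $u$ at the origin, and choose a Hermitian norm invariant under the unit circle. The circle acts freely on the Milnor fibre at $u$, which therefore has Euler characteristic zero. Thus
\begin{equation}
\label{zero}
\lambda(E\oplus F)=0.
\end{equation}

Write $U=\Spec\bigoplus_{j\in\Z}S_j$, graded by weight, and consider
\[Y=\Spec S_0,\qquad Y^\pm=\Proj\bigoplus_{j\geq0}S_{\pm j}.\]
There are projective morphisms $\pi^\pm\colon Y^\pm\to Y$ over $T$. The schemes $Y^\pm$ are the quotients of the two open subsets of $U$ consisting of points whose orbit has no limit at a given end of $\C^*$. These subsets contain no fixed points, so they are principal $\C^*$-bundles over $Y^\pm$. By smooth pullback, $\lambda$ descends to $\psi(1_{Y^\pm})$.

Over $T\setminus\{0\}$ every orbit is closed and free, so both maps $\pi^\pm$ are bijective there. By proper pushforward,
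\begin{equation}
\label{flip}
\pi^+_*\,\psi(1_{Y^+})=\psi(1_Y)=\pi^-_*\,\psi(1_{Y^-}).
\end{equation}

We evaluate this at the image of $u$ in $Y$. The fibres of $\pi^\pm$ over that point consist of the non-trivial orbits which tend to $u$ at one end or the other. Let $R_E$ and $R_F$ be the kernels of the presentations \eqref{quot} of $E$ and $F$. A quotient tends to $u$ at one of the two ends precisely if its kernel meets $C_E\tensor\B(-m)$ in $R_E$ and projects onto $R_F$. Such kernels are the graphs of elements of $\Hom(R_F,E)$, and $\C^*$ acts on this space by scaling. All of them lie in our invariant neighbourhood of $u$. The other end is symmetric, so the two fibres are
\[\PP\Hom(R_F,E)\quad\text{and}\quad\PP\Hom(R_E,F).\]

The quotient defined by an element of $\Hom(R_F,E)$ is the extension given by its image in $\Ext^1(F,E)$. The linear map $\Hom(R_F,E)\to\Ext^1(F,E)$ is surjective because $H^1(E(m))=0$. Its projectivized kernel contributes nothing to the weighted Euler characteristic, by \eqref{zero}, and the complement is a vector bundle over $\PP\Ext^1(F,E)$. Therefore
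\[\chi(\PP\Hom(R_F,E),\lambda)=\chi(\PP\Ext^1(F,E),\lambda).\]
The same holds with $E$ and $F$ exchanged, and \eqref{flip} gives the second condition of Definition \ref{defcusp}.
\end{pf}

\subsection{Proof of Theorem \ref{cusp}}

Lemma \ref{nonzero} and Proposition \ref{iscusp} show that Lemma \ref{crit} applies in rank $r$. Since $r$ is divisible by $p$, and $p$ can be any sufficiently large prime, this gives infinitely many ranks. \qed

\end{document}
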